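\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title[Invariance principle beyond the Gaussian range]{Almost sure invariance principle and limit laws for non-stationary intermittent dynamical systems beyond the Gaussian range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arbitrary compositions of Pomeau-Manneville maps with parameters bounded by some $\alpha<1$. We prove that Birkhoff sums of Lipschitz observables are almost surely approximated, with a power saving and up to the laminar phase in progress, by a Brownian motion plus an independent Poisson sum of long laminar phases. Nothing is assumed about the variance or about how the maps vary. We deduce necessary and sufficient conditions for the central limit theorem and for the Brownian invariance principle. We also show that the possible limit laws are exactly the self-decomposable laws. All of them are produced by one polynomial observable and four maps, whose parameters may be taken in any subinterval of $(\frac12,1)$.
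\end{abstract}

\maketitle

\section{Introduction}

An almost sure invariance principle (ASIP) replaces a sequence of Birkhoff sums, orbit by orbit, with a process having independent increments. Limit theorems for the sums then become questions of classical probability. The process is usually a Brownian motion. For intermittent maps this choice is too narrow: Gou\"ezel \cite{G} proved that a single Pomeau-Manneville map with parameter in $(\frac12,1)$ has stable limit laws, and Melbourne and Zweim\"uller \cite{MZ} proved the functional version.

For sequences of uniformly expanding maps, the ASIP is due to Haydn, Nicol, T\"or\"ok and Vaienti \cite{HNTV}, and Dolgopyat and Hafouta \cite{DH} removed the condition on the growth of the variance. For sequences of Pomeau-Manneville maps with parameters at most $\alpha$, loss of memory was obtained in \cite{AHNTV} and the central limit theorem (CLT) in \cite{NTV,HL,NPT}. Su proved the ASIP for $\alpha<\frac18$ in \cite{Su1}, which is our starting point, and for $\alpha<\frac12$ in \cite{Su2}. Recently Fleming-V\'azquez and Wang \cite{FW} obtained the weak invariance principle, with rates, when $\alpha<\frac12$ and the standard deviation grows at least like $n^{\kappa}$, $\kappa>\alpha$. These limit theorems for intermittent maps all need $\alpha<\frac12$ and polynomial growth of the variance.

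Larger parameters have been treated when the sequence is random. There are annealed stable laws for independent compositions \cite{BB,BQT}, and quenched Gaussian limit theorems when parameters below $\frac12$ occur with positive probability \cite{DHL}. The quenched stable laws of \cite{ANT} come from unbounded observables. For a general sequence with $\alpha\ge\frac12$, Korepanov and Lepp\"anen \cite{KL} proved moment and tail bounds, but we know of no limit theorem. In this generality one does not know in advance the size of the sums or the shape of the limit, and the variance may say nothing about either.

This paper proves an ASIP for \emph{every} sequence with $\alpha<1$ and every bounded sequence of Lipschitz observables (Theorem \ref{thm}). The approximating process is a Brownian motion plus an independent Poisson sum with explicit jumps and intensities. The error is smaller, by a power, than the true spread of the sums, however slowly that grows. The consequences are the following.
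\begin{enumerate}
\item The CLT holds if and only if the laminar phases satisfy a Lindeberg condition (Theorem \ref{laws}). The Brownian ASIP holds if and only if a certain series converges (Theorem \ref{brown}).
\item The non-degenerate limit laws are exactly the non-degenerate self-decomposable laws (Theorems \ref{laws} and \ref{near}). Thus arbitrarily small time-dependent changes of the parameter can turn Gou\"ezel's stable law into a stable law of any index in $(0,2]$, a gamma law or a lognormal law, for a suitable fixed observable.
\item If the value of the observable at $0$ stays above its mean, the norming constants and both criteria are computed from the preimages of one point (Theorem \ref{explicit}).
\end{enumerate}

The proof cuts time into blocks of equal dispersion. This adapts the blocks of equal variance used, for instance, in \cite{FW}, with Esseen's concentration inequality in place of the additivity of variance. Inside a block we use the arguments of Ottaviani and Hoffmann-J{\o}rgensen \cite{HJ} for independent sums, at the times when the orbit is reinjected. We then apply Berbee's coupling \cite{Be} and, as in \cite{Su1}, the Skorokhod embedding. That limits of strongly mixing sums are self-decomposable is a theorem of Bradley and Jurek \cite{BJ}; the new part of (2) is that every such law occurs. We do not optimize the exponent in the error.

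\section{Definitions and notations}

For $0<\beta<1$ let
\[
T_\beta(x)=\begin{cases}x(1+(2x)^\beta),&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1,\end{cases}
\]
and let $g_\beta:[0,1]\to[0,\frac12]$ be the inverse of the left branch. Fix $\alpha<1$ and any sequence $0<\beta_k\le\alpha$. Increasing $\alpha$ if necessary, we assume $\alpha>\frac12$, so that
\[\gamma:=1/\alpha-1\in(0,1).\]
Put $T_k:=T_{\beta_k}$. Let $P_k$ be its transfer operator for Lebesgue measure, and $P^t_{s+1}:=P_t\circ\dots\circ P_{s+1}$, which is the identity if $t=s$.

We write $\PP$ and $\EE$ for Lebesgue measure and expectation, on $[0,1]$ or on an extension of it. The orbit is $X_k:=T_k\circ\dots\circ T_1(x)$, $X_0:=x$, and $h_k:=P_1^k\one$ is the density of $X_k$. The observables $\phi_k$ are Lipschitz and normalized by $\|\phi_k\|_\infty+\Lip\phi_k\le1$. Set
\[S_{s,t}:=\sum_{s\le k<t}\phi_k(X_k),\qquad S_n:=S_{0,n}.\]

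\begin{notation}
We write $u\precsim v$ or $u=O(v)$ for an inequality up to a constant factor, and $u\approx v$ if $u\precsim v\precsim u$. Constants never depend on time indices. In almost sure statements they may depend on the sample point. The smallest median of $\xi$ is $\med\xi$.
\end{notation}

Let $\mathcal C$ be the cone of continuous decreasing $f\ge0$ on $(0,1]$ with $x^{\alpha+1}f$ increasing and $f(x)\le a_*x^{-\alpha}\int f$. For large $a_*$ it is preserved by all $P_k$. It contains the $h_k$ and the invariant density of $T_\alpha$ \cite{LSV,AHNTV}.

\begin{theorem}[{see \cite{AHNTV} and \cite[Theorem 1.1 and Section 3]{KL}}]\label{cite}
We have $1\precsim h_k(x)\precsim x^{-\alpha}$. Let $f,f'$ be probability densities with Lipschitz constant at most $8$, and let $h\in\mathcal C$ be a probability density. Then
\[
\|P_{s+1}^{s+n}(f-h)\|_{L^1}\precsim n^{-\gamma},\qquad
\|P_{s+1}^{s+n}(f-f')\|_{L^1}\precsim n^{-1-\gamma}.
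\]
The constants depend only on $\alpha$.
\end{theorem}

\begin{definition}[Excursions]
The \emph{symbols} of the orbit are $e_k:=\one\{X_k>\frac12\}$, and $\cF_t:=\sigma(e_0,\dots,e_{t-1})$. Call $t$ a \emph{reinjection time} if $t=0$ or $e_{t-1}=1$. Let $n^-$ be the last reinjection time $\le n$. An \emph{excursion} is a pair $(s,t)$ of consecutive reinjection times. Define the deterministic numbers
\begin{gather*}
\lambda(s,t):=\PP\big((s,t)\text{ is an excursion}\big),\qquad
J(s,t):=\sum_{s\le k<t}\phi_k(0)-\med S_{s,t},\\
x(s,t):=g_{\beta_{s+1}}\circ\dots\circ g_{\beta_t}(1),
\end{gather*}
with $J(s,s)=0$, $x(s,s)=1$ and $x(s,\infty)=0$.
\end{definition}

So $J(s,t)$ is what the fixed point gains over a typical orbit between times $s$ and $t$. It changes by at most $2$ when $t$ changes by $1$. There is no reinjection time in $(s,t]$ exactly when $X_s\le x(s,t)$. Recall from \cite{LSV,Y} that $g_\beta^n(1)\approx n^{-1/\beta}$.

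We measure the size of a random variable by
\[
Q(\xi;b):=\sup_c\PP(c\le\xi\le c+b),\qquad \rho_b(\xi):=\EE\min\{1,(\xi-\xi')^2/b^2\},
\]
where $\xi'$ is an independent copy of $\xi$. Adding an independent variable does not increase $Q$, and $Q(\xi;2b)\le2Q(\xi;b)$. Changing $\xi$ by at most $u$ changes $\rho_b(\xi)$ by at most $4u/b$. The symmetrization inequality and Esseen's inequality for independent $\xi_i$ (see \cite[Chapter 2]{P}) read
\begin{equation}\label{esseen}
\EE\min\{b^2,(\xi-\med\xi)^2\}\le2b^2\rho_b(\xi),\qquad
Q\Big(\sum\xi_i;b\Big)\precsim\Big(\sum\rho_b(\xi_i)\Big)^{-1/2}.
\end{equation}

\begin{definition}[Scale]
A \emph{scale} is a non-decreasing sequence $1\le b_n\to\infty$ such that $q_0:=\inf_nQ(S_n;b_n)>0$.
\end{definition}

Scales always exist. Let $I_n$ be the interquartile range of $S_n$. If $I_n$ is unbounded, then $\max\{1,I_1,\dots,I_n\}$ is a scale. If it is bounded, every non-decreasing sequence $1\le b_n\to\infty$ is a scale.

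\section{The main theorem}

\begin{theorem}[ASIP]\label{thm}
Let $(b_n)$ be a scale and $0<\delta\le\gamma/50$. Call a pair $s<t$ \emph{large} if $|J(s,t)|>b_t^{1-\delta}$. There are constants $m_n$, non-decreasing constants $V_n\ge0$ and, on an extension of $([0,1],\PP)$, a standard Brownian motion $B$ and Poisson variables $N(s,t)$ of mean $\lambda(s,t)$, indexed by the large pairs, with the following properties.
\begin{enumerate}
\item $B$ and all the $N(s,t)$ are mutually independent. Hence
\[Y_n:=m_n+B(V_n)+\sum_{(s,t)\ \mathrm{large},\ t\le n}N(s,t)J(s,t)\]
has independent, infinitely divisible increments.
\item Almost surely, $N(s,t)=\one\{(s,t)\text{ is an excursion}\}$ for all but finitely many large pairs.
\item Almost surely,
\[S_n=Y_n+J(n^-,n)+O(b_n^{1-\delta/4}).\]
\end{enumerate}
\end{theorem}

The term $J(n^-,n)$ is the contribution of the excursion in progress. It cannot be omitted, because $S_n$ has bounded increments while $Y_n$ jumps. It vanishes at reinjection times and is tight by Lemma \ref{basic}(c). Therefore
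\begin{equation}\label{inprob}
(S_n-Y_n)/b_n\to0\quad\text{in probability.}
\end{equation}
The constants $m_n$ and $V_n$ are built from medians and truncated moments. In general they are not the mean and variance of $S_n$. Since the sequence $(\beta_k)$ is arbitrary, the theorem applies to every realization of a random composition with parameters at most $\alpha$.

The proof has four steps.

\smallskip\noindent\textbf{First step.} Show that distant symbols can be decoupled, and that at a reinjection time the conditional law of the future is dominated by the unconditional law.

\smallskip\noindent\textbf{Second step.} Cut time into blocks of small dispersion and bound their number.

\smallskip\noindent\textbf{Third step.} Show that a big fluctuation inside a block is due to one excursion.

\smallskip\noindent\textbf{Fourth step.} Replace the large excursions by Poisson variables and embed the rest in a Brownian motion.

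\subsection*{Step 1: Reinjection and decoupling}

\begin{lemma}\label{basic}
There are constants $C_0,K$ such that:
\begin{enumerate}
\item[(a)] $S_{s,t}$ varies by at most $C_0$ on each set where $e_s,\dots,e_{t-1}$ are prescribed. If no reinjection time lies strictly between $s$ and $t$, then $|S_{s,t}-\sum_{s\le k<t}\phi_k(0)|\le C_0$.
\item[(b)] On the event that $t$ is a reinjection time, the conditional density of $X_t$ given $\cF_t$ has values in $[\frac14,4]$ and Lipschitz constant at most $8$. On this event $\PP(\cA\,|\,\cF_t)\le K\PP(\cA)$ for all $\cA\in\sigma(X_t)$.
\item[(c)] $\PP(\text{no reinjection time in }(s,s+M])\precsim M^{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $g_{\beta_k}$ is concave, vanishes at $0$ and is at most $g_\alpha$. Also $u/2\le g_\alpha(u)$. So every inverse branch maps an interval of length $u$ to one of length at most $g_\alpha(u)$. Hence the symbols $e_k,\dots,e_{k+i-1}$ confine $X_k$ to an interval of length at most $g_\alpha^i(1)\precsim i^{-1/\alpha}$. This interval contains $0$ if these symbols vanish. Take $C_0=\sum_{i\ge0}g^i_\alpha(1)$.

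(b) Up to normalization, the conditional density is obtained from $\one$ by applying operators $f\mapsto(f\circ g_\beta)g_\beta'$ and $f\mapsto f_1:=\frac12f(\frac{1+x}2)$. Consider positive decreasing $f\in C^1(0,1]$ with $x^2f$ increasing. The first operator preserves this class. Indeed, $g_\beta'$ is decreasing, and with $u=g_\beta(x)$ and $v=(2u)^\beta$,
\[x^2f(u)g'_\beta(x)=u^2f(u)\,\frac{(1+v)^2}{1+(1+\beta)v},\]
where the fraction increases with $v$. For the second operator, $0\le-xf'\le2f$ gives $0\le-f_1'\le2f_1/(1+x)$. So $f_1$ is in the class and $f_1(0)\le4f_1(1)$. At a reinjection time $t>0$ the last operator applied is the second one, which gives the stated bounds. The last claim follows from $h_t\succsim1$.

(c) The probability is $\int_0^{x(s,s+M)}h_s\precsim M^{-(1-\alpha)/\alpha}$.
\end{proof}

\begin{lemma}[decoupling]\label{dec}
We have
\begin{equation}\label{mix}
\EE\,\big\|\mathrm{law}(X_{s+M}\,|\,\cF_s)-\mathrm{law}(X_{s+M})\big\|_{TV}\precsim M^{-\gamma}.
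\end{equation}
Let $w_i=(e_k)_{k\in\mathcal I_i}$ be words read on finite sets $\mathcal I_i$. Suppose that for $i\ge2$ we have $\mathcal I_1,\dots,\mathcal I_{i-1}\subset[0,s_i)$ and $\mathcal I_i\subset[s_i+M_i,\infty)$. Then on an extension there are independent words $w_i^*$, distributed as $w_i$, with $w_1^*=w_1$ and $\PP(w_i^*\ne w_i)\precsim M_i^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first reinjection time after $s$. Then $\PP(\tau>s+M/2)\precsim M^{-\gamma}$. On $\{\tau=t\}$ with $t\le s+M/2$, the law of $X_{s+M}$ given $\cF_t$ is within $O(M^{-\gamma})$ of its unconditional law, by Lemma \ref{basic}(b) and Theorem \ref{cite}. This proves \eqref{mix}.

Berbee's lemma \cite{Be} says the following. Given variables $U,w$ and an independent uniform variable, there is a function $w^*$ of the three which is independent of $U$, has the law of $w$, and satisfies $\PP(w^*\ne w)=\EE\|\mathrm{law}(w|U)-\mathrm{law}(w)\|_{TV}$. Apply it inductively, with $U$ consisting of the earlier words and the earlier uniform variables.
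\end{proof}

\subsection*{Step 2: Blocks}

The $j$-th \emph{epoch} is the finite, possibly empty, interval of integers
\[(n_{j-1},n_j]:=\{n\ge1:2^{j-1}<b_n\le2^j\}.\]
Fix a non-empty epoch with $j$ large, and put
\[b:=2^j,\quad\theta:=b^{-\delta},\quad r:=\theta b,\quad y:=\theta^4b,\quad q:=\theta^{12},\quad\eta:=\theta^{20},\quad M:=\lceil\sqrt b\,\rceil.\]
Constants below do not depend on $j$. Since $\delta\le\gamma/50$,
\begin{equation}\label{small}
M^{-\gamma}\le\theta^{25}\le q^2,\qquad M\precsim\theta^{25}b .
\end{equation}
For $t$ in the epoch, the threshold $b_t^{1-\delta}$ lies in $[r/2,r]$.

Start from $a=n_{j-1}$. Let $z$ be the first $t>a$ such that $\rho_b(S_{a,t})\ge\eta$ or $t=n_j$. Call $[a,z]$ a \emph{block}, and repeat from $z$ until $n_j$ is reached. One step changes $\rho_b$ by at most $4/b\le\eta$, so $\rho_b(S_{a,t})\le2\eta$ throughout the block. For $a\le t\le z$ define
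\[d(t):=\med S_{a,t},\qquad W_t:=S_{a,t}-d(t).\]
Then $|W_{t+1}-W_t|\le2$, and by \eqref{esseen},
\begin{equation}\label{W}
\EE\min\{b^2,W_t^2\}\le4\eta b^2,\qquad\PP(|W_t|>y)\le4q.
\end{equation}
The \emph{word} of the block is $w:=(e_k)_{a+M\le k<z}$, which may be empty. Put $\xi:=\EE[W_z\,|\,w]$. By Lemma \ref{basic}(a),
\begin{equation}\label{xi}
|\xi-W_z|\le2M+C_0 .
\end{equation}

\begin{lemma}\label{count}
The epoch has $O(1/\eta)$ blocks.
\end{lemma}

\begin{proof}
Fix a large constant $L$ and suppose that there are more than $k=\lceil L/\eta\rceil$ blocks. The first $k$ of them have $\rho_b(W_z)\ge\eta$. By \eqref{small} and \eqref{xi}, their variables $\xi_1,\dots,\xi_k$ have $\rho_b(\xi_i)\ge\eta/2$. Let $n$ be the end of the $k$-th block and $\xi_0:=\EE[S_{n_{j-1}}|\cF_{n_{j-1}}]$. Then $S_n$ equals a constant plus $\xi_0+\dots+\xi_k$, with an error $O(kM)=o(b)$. By Lemma \ref{dec}, the $\xi_i$ agree with independent copies $\xi_i^*$ outside an event of probability $O(kM^{-\gamma})=o(1)$. Since $b_n\le b$, \eqref{esseen} gives
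\[q_0\le Q(S_n;b)\le Q(\xi_0^*+\dots+\xi_k^*;2b)+o(1)\le CL^{-1/2}+o(1),\]
with $C$ absolute. This is false if $L$, and then $j$, is large.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection*{Step 3: One excursion per block}

Fix a block $[a,z]$. Let $\Pi$ be the set of large excursions $(s,t)$ with $a+M<s<t\le z$. It is a function of the word $w$.

For $a\le s\le t\le z$ we have $\PP(|W_t-W_s|>2y)\le8q<\frac12$. Hence
\begin{equation}\label{med}
|\med S_{s,t}-(d(t)-d(s))|\le2y,\qquad \PP(|S_{s,t}-\med S_{s,t}|>4y)\le 8q.
\end{equation}
By Lemma \ref{basic}(a), if no reinjection time lies strictly between $s$ and $t$, then
\begin{equation}\label{jump}
|W_t-W_s-J(s,t)|\le3y .
\end{equation}
For $s\in[a,z]$ define
\[\cA_s:=\{|W_t-W_s|>5y\text{ for some reinjection time }t\in(s,z]\}\in\sigma(X_s).\]
Let $\tau_s$ be the first reinjection time $t\in(s,z]$ with $|\EE[W_t-W_s|\cF_t]|>5y-C_0$, or $\infty$ if there is none. It is a stopping time, and $\cA_s\subset\{\tau_s<\infty\}$ by Lemma \ref{basic}(a).

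\begin{lemma}[maximal inequality]\label{max}
$\PP(\cA_s)\le\PP(\tau_s<\infty)\le16q$.
\end{lemma}

\begin{proof}
On $\{\tau_s=t\}$, Lemma \ref{basic}(b) gives $\PP(|W_z-W_t|>2y\,|\,\cF_t)\le8Kq\le\frac12$. If $\tau_s=t$ and $|W_z-W_t|\le2y$, then $|W_z-W_s|>3y-2C_0>2y$. Summing over $t$ yields $\frac12\PP(\tau_s<\infty)\le\PP(|W_z-W_s|>2y)\le8q$.
\end{proof}

Let $\mathcal E$ be the event that one of the intervals
\[(a-M,a],\qquad(a+M,a+2M],\qquad(z-M,z]\]
contains no reinjection time. By Lemma \ref{basic}(c) and \eqref{small}, $\PP(\mathcal E)\precsim q^2$.

\begin{lemma}\label{one}
Outside an event of probability $O(q^2)$, which contains $\mathcal E$:
\begin{enumerate}
\item[(a)] $\Pi$ contains every large excursion ending in $(a,z]$, and $|\Pi|\le1$.
\item[(b)] $J(a^-,a)$ and $J(z^-,z)$ are $O(M)$, and for $a\le n\le z$,
\[W_n=J(n^-,n)+\sum_{(s,t)\in\Pi,\ t\le n}J(s,t)+O(r).\]
\item[(c)] If $\Pi=\emptyset$ then $|\xi|\le2r$. If $\Pi=\{(s,t)\}$ then $\xi=J(s,t)+O(y)$.
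\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\tau_a$. By Lemmas \ref{basic}(b) and \ref{max}, the event $\bigcup_t(\{\tau=t\}\cap\cA_t)$ has probability at most $16q\cdot16Kq$. Discard it together with $\mathcal E$. Then, for reinjection times $t\in[a,z]$,
\begin{equation}\label{step}
|W_t|\le5y\ \text{ if }t<\tau,\qquad|W_t-W_\tau|\le5y\ \text{ if }t\ge\tau .
\end{equation}

An excursion $(s,t)$ with $s\le a+M$ and $t>a$ has length at most $3M$, because $\mathcal E$ fails. So it is not large. By \eqref{jump} and \eqref{step}, an excursion inside $[a,z]$ which does not end at $\tau$ has $|J|\le13y<r/2$. It is not large either. This proves (a).

Suppose $\tau<\infty$. Since $|W_t|\le2(t-a)$, we have $\tau>a+2M$. So the excursion $(s,\tau)$ ending at $\tau$ has $s>a+M$, and $|W_\tau-J(s,\tau)|\le8y$. Either this excursion is in $\Pi$, or $|J(s,\tau)|\le r$. Consequently, whether or not $\tau$ is finite, at a reinjection time $n\in[a,z]$ we have
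\begin{itemize}
\item $|W_n|\le r+13y$ if no element of $\Pi$ has ended by time $n$;
\item $|W_n-J(s,\tau)|\le13y$ otherwise.
\end{itemize}
If $n^-\ge a$, apply this at $n^-$ and use \eqref{jump} for the pair $(n^-,n)$. If $n^-<a$, then $n-n^-\le3M$, the sum in (b) is empty, and $W_n$ and $J(n^-,n)$ are $O(M)$. Finally $a-a^-$ and $z-z^-$ are less than $M$. This proves (b). Part (c) follows from the two cases at $n=z^-$, from $|W_z-W_{z^-}|\le2M$ and from \eqref{xi}.
\end{proof}

\subsection*{Step 4: Coupling}

\subsubsection*{Coupling in one block}

\begin{lemma}\label{block}
We have $\PP(\Pi\ne\emptyset)\precsim\theta^{18}$. From $w$ and independent auxiliary randomness one can construct a variable $\zeta$ and Poisson variables $N(s,t)$ of mean $\lambda(s,t)$, for the large pairs with $a<t\le z$, such that:
\begin{enumerate}
\item[(a)] they are mutually independent, $|\zeta|\le2r$ and $\EE\zeta^2\precsim\eta b^2$;
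\item[(b)] outside an event of probability $O(q^2)$, $N$ is the indicator of $\Pi$ and
\[\Big|\xi-\zeta-\sum_{(s,t)\in\Pi}J(s,t)\Big|\precsim y\,\one\{\Pi\ne\emptyset\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{one}, \eqref{W} and \eqref{xi},
\[\PP(\Pi\neq\emptyset)\le\PP(|W_z|\ge r/4)+O(q^2)\precsim\eta\theta^{-2}=\theta^{18}.\]

Let $\mathcal G:=\{\Pi=\emptyset,\ |\xi|\le2r\}$, so $\PP(\mathcal G^c)\precsim q$. Take an independent $\zeta'$ with the law of $\xi$ given $\mathcal G$. Put $\zeta:=\xi$ on $\mathcal G$ and $\zeta:=\zeta'$ on $\mathcal G^c$. Given $\one_{\mathcal G}$ and $\Pi$, the law of $\zeta$ is always that of $\zeta'$. So $\zeta$ is independent of $\Pi$. The bounds in (a), and $\PP(|\zeta|>2y)\precsim q$, follow from \eqref{W} and \eqref{xi}. Hence $\PP(\Pi\ne\emptyset,\,|\zeta|>2y)\precsim q^2$. With Lemma \ref{one}(c), this gives the inequality in (b).

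It remains to compare $\Pi$ with a Poisson family. By \eqref{jump}, $\Pi\neq\emptyset$ implies $\cA_a$. The event that the $k$-th element of $\Pi$ ends at $t$ belongs to $\cF_t$, and a further element then implies $\cA_t$. Thus $\PP(|\Pi|\ge k)\le(16Kq)^k$, taking $K\ge1$. In sums over the large pairs with $a+M<s<t\le z$, it follows that
\[\sum\lambda(s,t)=\EE|\Pi|\precsim q,\qquad
\sum\big|\lambda(s,t)-\PP(\Pi=\{(s,t)\})\big|=\EE\big[|\Pi|;|\Pi|\ge2\big]\precsim q^2 .\]
The remaining large pairs have $s\le a+M$, $t>a$ and length at least $r/4>M$. At most two of them can be excursions simultaneously, and none is outside $\mathcal E$. Their total intensity is therefore $O(q^2)$.

A Poisson family of total mean $\Lambda\precsim q$ consists of the single point $(s,t)$ with probability $\lambda(s,t)e^{-\Lambda}$, and has two or more points with probability $O(q^2)$. So its law is within $O(q^2)$ of that of $\Pi$ in total variation. Construct $N$ from $\Pi$ by a maximal coupling, with fresh randomness. Then $N$ is independent of $\zeta$.
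\end{proof}

\subsubsection*{Construction of $Y_n$}

On the finitely many epochs where $j$ is not large, put $m_n=V_n=0$ and choose the $N(s,t)$ independently of everything else. Apply Lemma \ref{dec} to the words of all remaining blocks. Then apply Lemma \ref{block} to each copy $w^*$, with independent auxiliary randomness. All the resulting variables $\zeta$ and $N(s,t)$ are mutually independent.

Fix an epoch and let $\zeta_1,\dots,\zeta_k$ be its variables. Put $v_i:=\sum_{l\le i}\Var\zeta_l$. By Lemmas \ref{count} and \ref{block},
\[v_k\precsim b^2,\qquad\sum_i\EE(\zeta_i-\EE\zeta_i)^4\precsim\theta^2b^4 .\]
The Skorokhod embedding \cite[Appendix I]{HH} gives a Brownian motion $B_j$ and random times $\sigma_i$ with $\sum_{l\le i}(\zeta_l-\EE\zeta_l)=B_j(\sigma_i)$. The increments of $\sigma_i$ are independent, with mean $\Var\zeta_i$ and second moment $\precsim\EE(\zeta_i-\EE\zeta_i)^4$. We sample these objects conditionally on $\zeta_1,\dots,\zeta_k$ with fresh randomness. Then the $B_j$ are independent of each other and of $N$.

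By Kolmogorov's inequality, $\max_i|\sigma_i-v_i|\le\theta^{3/4}b^2$ outside an event of probability $O(\theta^{1/2})$. For a constant $C$ and $h\precsim b^2$, any Brownian motion satisfies
\begin{equation}\label{mod}
\PP\Big(\sup_{u,v\le Cb^2,\ |u-v|\le h}|B(u)-B(v)|>x\Big)\precsim\frac{b^2}h\,e^{-cx^2/h}.
\end{equation}
Hence, outside an event of probability $O(\theta^{1/2})$,
\begin{equation}\label{embed}
\max_i\Big|\sum_{l\le i}(\zeta_l-\EE\zeta_l)-B_j(v_i)\Big|\le\theta^{1/4}b .
\end{equation}
Let $B$ be the concatenation of the pieces $B_j|_{[0,v_k]}$, followed by an independent Brownian motion if their total duration is finite. On a block $[a,z]$ define
\begin{align*}
m_n&:=m_a+d(n),& V_n&:=V_a\qquad(a<n<z),\\
m_z&:=m_a+d(z)+\EE\zeta,& V_z&:=V_a+\Var\zeta .
\end{align*}
Part (1) of the theorem holds by construction.

\subsubsection*{Estimate of the error}

Call the epoch \emph{good} if the following hold:
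\begin{itemize}
\item in each block $w^*=w$, and the conclusions of Lemmas \ref{one} and \ref{block}(b) hold;
\item at most $\theta^{-3}$ blocks have $\Pi\ne\emptyset$;
\item \eqref{embed} holds.
\end{itemize}
There are $O(\theta^{-20})$ blocks. So the three conditions fail with probabilities $O(\theta^4)$, $O(\theta)$ and $O(\theta^{1/2})$, the second by Markov's inequality. These are summable in $j$. Almost surely all late epochs are good, which proves part (2).

Let $R_n:=S_n-Y_n-J(n^-,n)$. In a block of a good epoch, Lemma \ref{one} gives $R_n-R_a=O(r)$ for $a\le n<z$. Lemma \ref{block} and \eqref{xi} give
\[R_z-R_a=\zeta-\EE\zeta-\big(B(V_z)-B(V_a)\big)+O\big(M+y\,\one\{\Pi\ne\emptyset\}\big).\]
Sum over the blocks and use \eqref{embed}. For $n$ in a good epoch,
\[|R_n-R_{n_{j-1}}|\precsim\theta^{1/4}b+\theta^{-20}M+\theta^{-3}y+r\precsim2^{j(1-\delta/4)} .\]
Summing over the epochs proves part (3). \qed

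\section{Applications of Theorem \ref{thm}}

We first check that the error in Theorem \ref{thm} is negligible for any normalization tending to infinity under which a limit law exists.

\begin{lemma}\label{scale}
Let $n_i\uparrow\infty$, $1\le A_i\to\infty$ and $\inf_iQ(S_{n_i};A_i)>0$. Then $b_n:=\min\{A_i:n_i\ge n\}$ is a scale, and $b_{n_i}\le A_i$.
\end{lemma}

\begin{proof}
Given $n$, choose $i$ attaining the minimum. Apply Lemma \ref{dec} to the words on $[0,n)$ and $[n+M,n_i)$. Outside an event of probability $O(M^{-\gamma})$, the sum $S_{n_i}$ is within $O(M)$ of $\EE[S_n|\cF_n]$ plus an independent variable. Hence
\[Q(S_{n_i};A_i)\le Q(S_n;b_n+CM)+CM^{-\gamma}\le(CM+2)\,Q(S_n;b_n)+CM^{-\gamma}.\]
Now fix $M$ large.
\end{proof}

A law is \emph{self-decomposable} if, for $Z$ with this law and each $c\in(0,1)$, it is the law of $cZ$ plus an independent variable.

\begin{theorem}[Limit laws]\label{laws}\
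\begin{enumerate}
\item Suppose $(S_{n_i}-c_i)/A_i$ converges in distribution, where $n_i\uparrow\infty$ and $A_i\to\infty$. Then the limit is infinitely divisible. Its L\'evy measure is the limit of
\[\sum_{s<t\le n_i}\lambda(s,t)\,\delta_{J(s,t)/A_i},\]
tested on bounded continuous functions vanishing near $0$.
\item If the convergence holds along all $n$, the limit is self-decomposable.
\item There are $c_n$ and $A_n\to\infty$ with $(S_n-c_n)/A_n\to N(0,1)$ in distribution if and only if the interquartile range $I_n$ tends to infinity and
\begin{equation}\label{lind}
\sum_{s<t\le n}\lambda(s,t)\,\one\{|J(s,t)|>\epsilon I_n\}\to0\quad\text{for every }\epsilon>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In each part, Lemma \ref{scale} and \eqref{inprob} allow us to replace $S_n$ by $Y_n$.

(1) A limit of infinitely divisible laws is infinitely divisible, and the L\'evy measures converge in the stated sense \cite[Theorem 8.7]{Sa}. The pairs with $t\le n_i$ that are not large have $|J|\le A_i^{1-\delta}$, so they do not contribute.

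(2) Assume that the limit is non-degenerate. Since $|S_{n+1}-S_n|\le1$, convergence of types gives $A_{n+1}/A_n\to1$. So for $c\in(0,1)$ there are $k=k(n)\le n$ with $k\to\infty$ and $A_k/A_n\to c$. Write $Y_n=Y_k+(Y_n-Y_k)$. The two terms are independent, and both are tight after centering and division by $A_n$. Pass to a subsequential limit.

(3) If the CLT holds, $I_n/A_n$ has a positive limit, and (1) gives \eqref{lind}. Conversely, assume $I_n\to\infty$ and \eqref{lind}. Then \eqref{lind} also holds with some $\epsilon_n\to0$ in place of $\epsilon$. Deleting the jumps larger than $\epsilon_nI_n$ from $Y_n$ changes it with probability $o(1)$. Let $u_n^2I_n^2$ be the variance of what remains. Along a subsequence where $u_n$ is bounded below, all jumps are $o(u_nI_n)$, so the standardized variable is asymptotically normal by the L\'evy-Khintchine formula. Along a subsequence where $u_n\to0$, the variable $S_n/I_n$ is asymptotically degenerate after centering. As $S_n/I_n$ has interquartile range $1$, it follows that $1/u_n$ converges to the interquartile range of $N(0,1)$. The CLT follows.
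\end{proof}

By \cite{Su1}, the Brownian ASIP for a map with small parameter and an observable that is not a coboundary survives small time-dependent perturbations. Above $\frac12$ the situation is the opposite: parts (1) and (2) of Theorem \ref{laws} are the only restrictions on the limit.

\begin{theorem}[Nearby maps]\label{near}
In every open subinterval of $(\frac12,1)$ there are four parameters, and there is a polynomial $\phi$, with the following properties for $\phi_k\equiv\phi$.
\begin{enumerate}
\item For every non-degenerate self-decomposable law $\mu$, there are a sequence $(\beta_k)$ with these four values and constants $c_n$, $A_n\to\infty$ such that $(S_n-c_n)/A_n\to\mu$ in distribution.
\item There is a single sequence $(\beta_k)$ with these four values for which every infinitely divisible law is a limit of $(S_{n_i}-c_i)/A_i$, for suitable $n_i$, $c_i$ and $A_i\to\infty$.
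\end{enumerate}
\end{theorem}

\begin{proof}
The idea is to collect mass near $0$ with a slow map, to remove all but its deepest part with a faster map, and then to switch on a drift for a short time. The orbits still trapped produce a jump of prescribed size.

\smallskip\noindent\emph{Choice of the maps.} Choose $\beta<\alpha$ in the interval. Then choose $\beta<\beta_-<\beta_+<\alpha$ with $\beta_+$ so close to $\beta$ that $(1-\alpha)/\beta<\gamma_+:=1/\beta_+-1$. Fix $\kappa>0$ with
\begin{equation}\label{kappa}
(1+\kappa)(1-\alpha)/\beta<\gamma_+,\qquad\kappa+(1+\kappa)/\beta<2 .
\end{equation}
The absolutely continuous invariant probability $\mu_\vartheta$ of $T_\vartheta$ has density $\approx x^{-\vartheta}$, and its correlations for Lipschitz functions are $O(n^{1-1/\vartheta})$ \cite{Y,Hu}. In particular $\delta_0,\mu_\beta,\mu_{\beta_-},\mu_{\beta_+},\mu_\alpha$ are linearly independent. So there is a polynomial with
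\[\phi(0)=\mu_\alpha(\phi)=\mu_\beta(\phi)=0,\qquad\mu_{\beta_\pm}(\phi)=\mp1 .\]
From now on constants depend on $\phi$, and $c>0$ is small.

We claim that the sum of $\phi$ over a run of $n$ copies of $T_\vartheta$, with $\vartheta\in\{\alpha,\beta\}$, has second moment $O(n)$. Incomplete excursions contribute $O(1)$, by Lemma \ref{basic}(a) and $\phi(0)=0$. At the first reinjection time the conditional density is at most $4$. The map $F$ which follows $T_\vartheta$ from one reinjection time to the next has full branches, $F'\ge2$, and bounded distortion by Lemma \ref{basic}(b). The sum of $\phi$ over an excursion is bounded and is uniformly Lipschitz along the inverse branches of $F$. By Kac's formula it has mean zero for the invariant density of $F$, which is bounded above and below. It is therefore a bounded reverse martingale difference plus a bounded coboundary (see \cite{KKM}). The run contains at most $n$ excursions, so Doob's inequality proves the claim.

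\smallskip\noindent\emph{One segment.} For an integer $L\ge1$ let $U:=\lceil L^{1+\kappa}\rceil$ and $D:=\lceil L^\kappa U^{\alpha/\beta}\rceil$. A \emph{segment} of size $L$ and sign $\pm$ has three stages: $D$ copies of $T_\alpha$, then $U$ copies of $T_\beta$, then $L$ copies of $T_{\beta_\pm}$. Its \emph{weight} is
\[\pi_L:=\mu_\alpha[0,g_\beta^U(1)]\approx U^{-(1-\alpha)/\beta}.\]
By the definition of $D$ and \eqref{kappa},
\begin{equation}\label{sizes}
D^{-\gamma}\precsim\pi_LL^{-c},\qquad D\precsim\pi_LL^{2-c},\qquad L^{-\gamma_+}\precsim\pi_LL^{-c}.
\end{equation}
Let $E_0$ be the event that all symbols of the second stage vanish. Let $E\subset E_0$ be the event that those of the third stage vanish too. If $X$ is the position after the first stage, then $E_0=\{X\le g_\beta^U(1)\}$. Also $E\supset\{X\le g_\beta^{U+L}(1)\}$, since $g_\beta\le g_{\beta_\pm}$. The interval between these two thresholds has length $O(LU^{-1-1/\beta})$, and hence $\mu_\alpha$-measure $O(\pi_LL/U)$. Whatever precedes the segment, the law of $X$ is within $O(D^{-\gamma})$ of $\mu_\alpha$, by Theorem \ref{cite}. Therefore
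\[\PP(E)=\pi_L(1+O(L^{-c})),\qquad\PP(E_0\setminus E)\precsim\pi_LL^{-c}.\]

Write the sum over the segment as $\pm L(\one_E-1)+\chi$. We show that
\begin{equation}\label{noise}
\EE\chi^2\precsim\pi_LL^{2-c}.
\end{equation}
The first two stages contribute $O(D)$, by the claim. The contribution of the third stage to $\chi$ is $O(1)$ on $E$ and $O(L)$ on $E_0\setminus E$. On $E_0^c$ there is a reinjection during the second stage. By Lemma \ref{basic}(b) and the invariance of $\mu_\beta$, the law of the position at the start of the third stage, restricted to $E_0^c$, is $\precsim\mu_\beta\precsim\mu_{\beta_\pm}$. By decay of correlations, $E_0^c$ thus contributes $O(L^{2-\gamma_+})$ to the second moment. Now \eqref{sizes} gives \eqref{noise}. The same argument bounds, on $E_0^c$, the second moment of the sum over an initial part of the segment, minus a suitable constant.

\smallskip\noindent\emph{Many segments.} We concatenate infinitely many segments in \emph{levels} $j=1,2,\dots$. Level $j$ is a finite list of segments with sizes in $[e^j/j,4je^j]$ and total weight $O(j^2)$. Number the segments consecutively, and let $z_i=\pm L_i$ be the signed size of the $i$-th one. We claim that there are independent Bernoulli variables $\varepsilon_i$ with means $p_i\sim\pi_{L_i}$ such that, for $n$ in level $j$,
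\begin{equation}\label{bern}
S_n=c_n+\sum_{i\text{ completed by time }n}z_i\varepsilon_i+o(e^j)\quad\text{in probability}
\end{equation}
for some constants $c_n$.

By \eqref{sizes}, $\sum_iD_i^{-\gamma}\precsim\sum_jj^2(e^j/j)^{-c}<\infty$. The first stages separate the events $E_i$. So by Lemma \ref{dec}, almost surely $\one_{E_i}=\varepsilon_i$ for all large $i$. Next, replace each $\chi_i$ by its conditional expectation given the symbols of its segment. This costs $O(1)$ per segment, and by \eqref{sizes} there are $O(j^4e^{\gamma_+j})=o(e^j)$ segments up to level $j$. Apply Lemma \ref{dec} to the odd segments, and separately to the even ones. In each case the independent sum has variance $O(j^4e^{(2-c)j})$, by \eqref{noise}. The unfinished segment is negligible because $\PP(E_0)\to0$. This proves \eqref{bern}.

If $A_n\to\infty$, put
\[H_n:=\sum_{i\text{ completed by time }n}p_i\min\{1,(z_i/A_n)^2\}\,\delta_{z_i/A_n}.\]
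An infinitely divisible law with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$ has \emph{canonical measure} $H:=\sigma^2\delta_0+\min\{1,z^2\}\nu(dz)$. Suppose $H_n\to H$ weakly. Since $p_i\to0$, the logarithm of the characteristic function of $\sum z_i\varepsilon_i/A_n$ is $\sum p_i(e^{\mathrm{i}tz_i/A_n}-1)+o(1)$. The function $(e^{\mathrm itz}-1-\mathrm it\sin z)/\min\{1,z^2\}$ is bounded and continuous in $z$. So the sum converges to that law after centering.

\smallskip\noindent\emph{Proof of (1).} Let $\omega_u(z):=\min\{1,e^{-2u}\max(1,z^2)\}$. A self-decomposable law is the law of $\int_0^\infty e^{-u}dZ_u$ for a L\'evy process $Z$ with a logarithmic moment \cite[Theorem 17.5]{Sa}. Let $\Gamma\neq0$ be the canonical measure of $Z_1$. Then $\omega_u(z)$ is integrable for $\Gamma(dz)\,du$, and the canonical measure of $\mu$ is given by
\begin{equation}\label{H}
\int f\,dH=\int_0^\infty\!\!\int f(e^{-u}z)\,\omega_u(z)\,\Gamma(dz)\,du .
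\end{equation}
Round $z$ towards $0$ to the grid $j^{-1}\mathbb Z\cap[-j,j]$, and replace the value $0$ by $1/j$. Call the result $z^{(j)}$, and let $\Gamma_j$ be the image of $\Gamma$. Then $z^{(j)}\to z$ and $\omega_u(z^{(j)})\le\omega_u(z)$.

To build level $j$, run through the labels $v=j,j+\frac1j,\dots,j+\frac{j-1}j$. For each label and each atom $z$ of $\Gamma_j$, insert
\[\Big\lfloor\frac{\Gamma_j\{z\}}{j\min\{1,z^2\}\,\pi_L}\Big\rfloor\]
segments of size $L=\lceil e^v|z|\rceil$ with the sign of $z$. The level has weight at most $j^2\Gamma(\mathbb R)$. Let $A_n:=e^v$, where $v$ is the label at time $n$.

The current label contributes mass $O(1/j)$ to $H_n$. The integer parts have a vanishing effect, since the sum of $\pi_L$ over all pairs (label, atom) is finite. Apart from these, an earlier label $v'$ of level $j'$ contributes to $\int f\,dH_n$ the amount
\[\frac1{j'}\int f\big(e^{v'-v}z^{(j')}\big)\,\omega_{v-v'}\big(z^{(j')}\big)\,\Gamma(dz),\]
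up to bounded factors, tending to $1$ as $j'\to\infty$, in the mass and in the argument of $f$. The sum over $v'$ is a Riemann sum for \eqref{H}. As $\omega_u$ decreases in $u$, the corresponding step function is dominated by a multiple of $\omega_u(z)$. Dominated convergence gives $H_n\to H$, and (1) follows from \eqref{bern}.

\smallskip\noindent\emph{Proof of (2).} Consider the measures on $\mathbb R\setminus\{0\}$ with finitely many rational atoms of rational mass. List them as $\nu_1,\nu_2,\dots$, each infinitely often, so that $\nu_k$ has mass at most $k$ and is carried by $1/k\le|z|\le k$. In level $j=k^2$, for each atom $z$ of $\nu_k$, put $\lfloor\nu_k\{z\}/\pi_L\rfloor$ segments of size $L=\lceil e^j|z|\rceil$ with the sign of $z$. Leave the other levels empty.

Normalize by $e^{k^2}$ at the end of level $k^2$. The earlier levels are then negligible. Along the $k$ with $\nu_k=\nu$ we obtain the compound Poisson law with L\'evy measure $\nu$. Translates of these laws are dense among the infinitely divisible laws, and a diagonal argument finishes the proof.
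\end{proof}

We next determine when the Poisson part can be dropped. Say that the \emph{Brownian ASIP} holds at the scale $(b_n)$ if, on some extension,
\[S_n=m_n'+B'(V_n')+O(b_n^{1-\epsilon})\quad\text{a.s.}\]
for some $\epsilon>0$, constants $m_n'$, non-decreasing constants $V_n'$ and a Brownian motion $B'$. Unlike \cite{Su1}, we do not require $m_n'$ and $V_n'$ to approximate the mean and the variance.

\begin{theorem}[Brownian approximation]\label{brown}
Let $t_\epsilon(s):=\inf\{t>s:|J(s,t)|>b_t^{1-\epsilon}\}$. The Brownian ASIP holds at the scale $(b_n)$ if and only if
\[\sum_sx\big(s,t_\epsilon(s)\big)<\infty\quad\text{for some }\epsilon>0 .\]
\end{theorem}

\begin{proof}
Let $E_s^\epsilon$ be the event that $s$ is a reinjection time and $X_s\le x(s,t_\epsilon(s))$. Up to a null set, it says that $|J(n^-,n)|>b_n^{1-\epsilon}$ for some $n$ with $n^-=s$. By Lemma \ref{basic}(b) and $h_{s-1}\succsim1$, we have $\PP(E^\epsilon_s)\approx x(s,t_\epsilon(s))$.

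Suppose the series converges. Then almost surely $|J(n^-,n)|\le b_n^{1-\epsilon}$ for large $n$. So all late excursions have $|J(s,t)|\le b_t^{1-\epsilon}+2$. Apply Theorem \ref{thm} with $\delta<\epsilon$. By its part (2), only finitely many $N(s,t)$ are non-zero. This gives the Brownian ASIP.

Conversely, assume the Brownian ASIP. We may take $\epsilon\le\delta=\gamma/50$, and we use the blocks of Step 2. With probability as close to $1$ as we wish, the error is at most $Cb_n^{1-\epsilon}$ for all $n$, with $C$ deterministic. Since $(b_n)$ is a scale, this forces $V_n'\precsim b_n^2$. If $s<t$ lie in one block, then by \eqref{med} the Gaussian variable
\[m'_t-m'_s+B'(V'_t)-B'(V'_s)-\med S_{s,t}\]
is $O(b^{1-\epsilon})$ with probability greater than $\frac12$. So its mean and standard deviation are $O(b^{1-\epsilon})$. By \eqref{mod} and the Borel-Cantelli lemma, almost surely $S_{s,t}-\med S_{s,t}=O(b^{1-\epsilon/2})$, uniformly over such pairs and over the epochs.

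Almost surely only finitely many of the events $\mathcal E$ occur. So for large $n$, either $n^-$ lies in the block of $n$, or $n-n^-\le3M$. By Lemma \ref{basic}(a), $J(n^-,n)=O(b_n^{1-\epsilon/2})$. Thus almost surely only finitely many of the events $E_s:=E_s^{\epsilon/3}$ occur.

For $s<s'$, either $E_s\cap E_{s'}$ is null or $E_s\in\cF_{s'}$. So $\PP(E_s\cap E_{s'})\precsim\PP(E_s)\PP(E_{s'})$ by Lemma \ref{basic}(b). If $\sum\PP(E_s)$ diverged, the Kochen-Stone lemma \cite{KS} would give infinitely many $E_s$ with positive probability. Hence the series converges.
\end{proof}

Finally we make the scale and the criteria explicit. For $u\ge0$ put
\[\Lambda_n(u):=\sum_{0\le s<n-\lfloor u\rfloor}x(s,s+\lfloor u\rfloor),\]
and for $n\ge2$ define $A_n>0$ by
\[A_n^2=\int_0^{A_n}2u\,\Lambda_n(u)\,du .\]
These numbers depend only on $\beta_1,\dots,\beta_n$. The hypothesis below holds, for example, for any fixed non-constant observable which attains its maximum at $0$.

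\begin{theorem}[Explicit norming]\label{explicit}
Assume $\inf_k\big(\phi_k(0)-\EE\phi_k(X_k)\big)>0$. Then:
\begin{enumerate}
\item $\|S_n-\EE S_n\|_{L^p}\approx A_n$ for $1\le p<1/\alpha$ and large $n$, and $(A_n)$ is a scale.
\item $(S_n-\EE S_n)/\|S_n-\EE S_n\|_{L^1}\to N(0,\pi/2)$ in distribution if and only if $\Lambda_n(\epsilon A_n)\to0$ for every $\epsilon>0$.
\item The Brownian ASIP holds at the scale $(A_n)$ if and only if $\sum_sx(s,s+\lfloor A_s^{1-\epsilon}\rfloor)<\infty$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subtract constants so that $\EE\phi_k(X_k)=0$ and $\phi_k(0)\ge c>0$. Let $\nu_n$ be the measure on the positive integers with $\nu_n(u,\infty)=\Lambda_n(u)$. It has mass $n$, and $A_n$ is the unique solution of
\begin{equation}\label{An}
\int\min\{1,\ell^2/A_n^2\}\,\nu_n(d\ell)=1 .
\end{equation}
So $A_n\ge\sqrt n$, and $A_n$ is non-decreasing. Let $0=t_0<t_1<\dots$ be the reinjection times before $n$, followed by $n$ itself, and let $\ell_i:=t_i-t_{i-1}$. By Lemma \ref{basic}(b) and $h_k\succsim1$,
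\begin{equation}\label{mean}
\EE\sum_if(\ell_i)\approx\int f\,d\nu_n\quad\text{for all }f\ge0 .
\end{equation}

\smallskip\noindent\emph{The tail of $\nu_n$.} In the coordinate $x^{-\alpha}$, the branch $g_{\beta_k}$ has derivative $(1+v)^{1+\alpha}/(1+(1+\beta_k)v)\ge1$, with $v$ as in Lemma \ref{basic}(b). Hence
\[x(s,t)^{-\alpha}-1\ge\big(x(s,s')^{-\alpha}-1\big)+\big(x(s',t)^{-\alpha}-1\big)\qquad(s\le s'\le t).\]
For integers $u,k\ge1$ let $x_i:=x(s+iu,s+(i+1)u)\le\frac12$. By the power mean inequality,
\[x(s,s+ku)\precsim\Big(\sum_{i<k}x_i^{-\alpha}\Big)^{-1/\alpha}\le k^{-1/\alpha}\cdot\frac1k\sum_{i<k}x_i .\]
Summing over $s$ gives
\begin{equation}\label{tail}
\Lambda_n(u')\precsim(u/u')^{1/\alpha}\Lambda_n(u)\qquad(1\le u\le u').
\end{equation}
As $\Lambda_n(A_n)\le1$, we get $\int_{\ell>A_n}\ell^p\,d\nu_n\precsim A_n^p$ for $p<1/\alpha$.

\smallskip\noindent\emph{A martingale} (compare \cite{KL}). Let $\psi(s):=\sum_{s\le k<n}\int\phi_kP_{s+1}^k\one\,dx$. By Lemma \ref{basic} and the summable rate in Theorem \ref{cite},
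\[\EE[S_n\,|\,\cF_{t_i}]=S_{t_i}+\psi(t_i)+O(1).\]
Every $P_k$ maps the density $8(x-\frac12)_+$ to the density $2x$. Comparing both with $\one$ shows that $\|P_{s+1}^k\one-P_{s+2}^k\one\|_{L^1}\precsim(k-s)^{-1-\gamma}$. Also $\|P_{s+1}^k\one-h_k\|_{L^1}\precsim(k-s+1)^{-\gamma}$. Hence
\[|\psi(s+\ell)-\psi(s)|\precsim\sum_{i\le\ell}i^{-\gamma}+\sum_{i\ge1}\min\{i^{-\gamma},\ell\,i^{-1-\gamma}\}\precsim\ell^{1-\gamma}.\]
The increments of the martingale $\EE[S_n|\cF_{t_i}]$ are therefore
\[\Delta_i=\sum_{t_{i-1}\le k<t_i}\phi_k(0)+O(\ell_i^{1-\gamma}),\]
and their sum is $S_n+O(1)$. So $|\Delta_i|\precsim\ell_i$, and $\Delta_i\succsim\ell_i$ when $\ell_i$ exceeds a constant $\ell_*$.

\smallskip\noindent\emph{Proof of (1).} Let $1<p<1/\alpha$. By Burkholder's inequality \cite{HH}, $\EE|\sum\Delta_i|^p\approx\EE(\sum\Delta_i^2)^{p/2}$. By \eqref{An} and \eqref{mean}, this is at most a constant times
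\[\Big(\int_{\ell\le A_n}\ell^2d\nu_n\Big)^{p/2}+\int_{\ell>A_n}\ell^pd\nu_n\precsim A_n^p .\]
For the lower bound let $Z:=\sum_i\min\{1,\ell_i^2/A_n^2\}\one\{\ell_i>\ell_*\}$. Since $\Lambda_n(\ell_*)\ge2^{-\ell_*}(n-\ell_*)$, the lengths above $\ell_*$ carry a fixed fraction of the integral \eqref{An}. So $\EE Z\approx1$. Given $\cF_{t_i}$, the later terms of $Z$ have expected sum at most $4$, by Lemma \ref{basic}(b). So $\EE Z^2\precsim1$. By the Paley-Zygmund inequality, $Z\succsim1$ with probability $\succsim1$. Hence $\|S_n\|_{L^p}\succsim A_n$. The case $p=1$ follows from two values $p>1$ by H\"older's inequality. Markov's inequality shows that $(A_n)$ is a scale.

\smallskip\noindent\emph{Proof of (2) and (3).} The variable $\phi_k(X_k)$ is within $O(m^{-1/\alpha})$ of an $\cF_{k+m}$-measurable one. So \eqref{mix} gives $\Var S_{s,t}\precsim(t-s)^{2-\gamma}$, and thus $\med S_{s,t}=o(t-s)$ uniformly. Hence $J(s,t)\approx t-s$ when $t-s$ is large.

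By (1), the variables $S_n/\|S_n\|_{L^1}$ are uniformly integrable. Every subsequential limit has mean $0$ and $L^1$ norm $1$. By Theorem \ref{laws}(1), all these limits are Gaussian exactly when $\sum_{s<t\le n}\lambda(s,t)\one\{t-s>\epsilon A_n\}\to0$ for every $\epsilon$. This sum differs from $\EE\sum_i\one\{\ell_i>\epsilon A_n\}$ by $\PP(n-n^->\epsilon A_n)\to0$. Now \eqref{mean} proves (2).

By (1) again, $A_t\precsim A_s+(t-s)$. Therefore $t_\epsilon(s)-s\approx A_s^{1-\epsilon}$ for $0<\epsilon<1$. The constants can be absorbed by changing $\epsilon$, so (3) follows from Theorem \ref{brown}.
\end{proof}

\begin{remark}
If all $\beta_k\le\frac12$, the proof of \eqref{tail} works with exponent $2$. The definition of $A_n$ then gives $\Lambda_n(\epsilon A_n)\precsim\epsilon^{-2}/\log(\epsilon A_n)$. So the CLT of Theorem \ref{explicit}(2) holds for every such sequence, the critical parameter $\frac12$ included. For $\beta_k\equiv\frac12$ we recover the norming $A_n^2\approx n\log n$ of \cite{G}, and the series in (3) diverges.
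\end{remark}

\end{document}
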